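\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\bt}{\mathrm{bottom}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}
\title{Piercing Rectangles by Few Points:\\ Near-Linear Time up to Seven, Hardness from Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{$p$-Piercing} problem asks whether $n$ axis-parallel rectangles in the plane can be pierced by $p$ points. It contains the decision version of the rectilinear $p$-center problem. Since the 1990s, near-linear algorithms have been known only for $p\le5$, and the best bounds for $p=6$ and $p=7$ have been $O(n^2\log n)$ and $O(n^3\log n)$. We solve the problem in $O(n\log n)$ time for every $p\le7$, which is optimal for $4\le p\le 7$. For $p\ge8$ we show that it is at least as hard as detecting a triangle in a graph with $n$ edges. Hence, unless triangles can be detected in almost linear time, near-linear time is possible exactly when $p\le7$. We also solve the rectilinear $7$-center problem in $O(n\log^2n)$ time, the rectilinear $6$-center problem with $k$ outliers in $(k+1)^{O(1)}n\log^2n$ time, and \textsc{$4$-Piercing} for boxes in three and four dimensions in $O(n\log n)$ time.
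\end{abstract}

\section{Introduction}
One of the simplest ways to cluster points in the plane is to cover them by a few small axis-parallel boxes. In the \emph{rectilinear $p$-center problem} we cover $n$ points by $p$ congruent squares of minimum size. To cope with noise, we may allow $k$ of the points, the \emph{outliers}, to remain uncovered. Ahn et al.~\cite{ahn} studied the variant with pairwise disjoint boxes. They gave algorithms for $p\le3$ that are near-linear in $n$, using a line that separates one box from the others, and they named overlapping boxes as an extension that seems hard for their method. We treat the overlapping case, and ask how many boxes can be handled in near-linear time.

We work with the following, more general problem. In \textsc{$p$-Piercing} we are given $n$ closed axis-parallel rectangles, and we look for $p$ points such that every rectangle contains one of them. In \textsc{$(p,k)$-Piercing}, up to $k$ rectangles may be missed. A point set can be covered by $p$ squares of side $\lambda$ if and only if the squares of side $\lambda$ centered at its points can be pierced by $p$ points. Throughout, $p$ is a constant.

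Sharir and Welzl~\cite{sw} solved \textsc{$p$-Piercing} in linear time for $p\le3$ and in $O(n\,\mathrm{polylog}\,n)$ time for $p=4,5$. They also showed that $p=4$ needs $\Omega(n\log n)$ time in the algebraic model. Nussbaum~\cite{nus} and Segal~\cite{seg} improved the upper bound for $p=4,5$ to $O(n\log n)$, and Chan~\cite{chan99} obtained $O(n\log n)$ expected time for the $5$-center problem. Each further point costs a factor $n$, which gives $O(n^{p-4}\log n)$ time for $p\ge 6$. To our knowledge, no subquadratic algorithm was known for $p=6$, even for congruent squares, and no polynomially superlinear conditional lower bound was known for a specific small $p$. When $p$ is part of the input, the $p$-center problem is NP-hard~\cite{ms} and W[1]-hard~\cite{marx}, and it can be solved in $n^{O(\sqrt p)}$ time~\cite{apr}. Fine-grained lower bounds for small $p$ are known for the discrete version, where centers come from a given set~\cite{chy}, and for the Euclidean version~\cite{blank}.

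With $k$ outliers, Agarwal and Phillips~\cite{aph} solved the rectilinear $4$-center problem in $k^{O(1)}n\log n$ time and the $5$-center problem in $k^{O(1)}n\log^5n$ time. In $\mathbb R^d$, Assa and Katz~\cite{ak} solved \textsc{$3$-Piercing} for boxes in $O(n\log n)$ time for $d\le5$ and in $O(n^{\lfloor d/3\rfloor}\log n)$ time for larger $d$. Cabello et al.~\cite{cab} solved the $3$-center problem in $O(n\log n)$ time for every fixed $d$, and showed that the $4$-center problem is W[1]-hard with respect to $d$.

Our results are as follows; see also Table~\ref{tab}. All algorithms are deterministic.
\begin{itemize}
\item \textit{Hardness for $p\ge8$}: In Section~\ref{sec:hard} we reduce triangle detection in a graph with $m$ edges to \textsc{$8$-Piercing} with $O(m)$ rectangles.
\item \textit{Optimal algorithms for $p\le7$}: In Section~\ref{sec:alg} we prove our main result, that \textsc{$p$-Piercing} takes $O(n\log n)$ time for $p\le7$.
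\item \textit{Outliers and higher dimensions}: In Section~\ref{sec:ext} we solve \textsc{$(p,k)$-Piercing} in $(k+1)^{O(1)}n\log n$ time for $p\le6$, and \textsc{$4$-Piercing} in $\mathbb R^3$ and $\mathbb R^4$ in $O(n\log n)$ time.
\end{itemize}

\begin{table}[h]
\centering
\caption{Running times in the plane. The notation $\tilde O$ hides logarithmic factors.}\label{tab}
\begin{tabular}{|l|c|c|}\hline
 & Previous & This paper\\\hline
\textsc{$6$-Piercing} & $O(n^2\log n)$ & $O(n\log n)$\\\hline
\textsc{$7$-Piercing} & $O(n^3\log n)$ & $O(n\log n)$\\\hline
\textsc{$p$-Piercing}, $p\ge8$ & $O(n^{p-4}\log n)$ & $O(n^{p-7}\log n)$; triangle-hard\\\hline
$6$-center, $7$-center & $\tilde O(n^2)$, $\tilde O(n^3)$ & $O(n\log^2n)$\\\hline
$5$-center, $k\ge2$ outliers & $k^{O(1)}n\log^5n$ & $k^{O(1)}n\log^2n$\\\hline
$6$-center, $k\ge2$ outliers & -- & $k^{O(1)}n\log^2n$\\\hline
\end{tabular}
\end{table}

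From the earlier algorithms~\cite{sw,nus,seg} we take the location domain, here called the frame, and the idea of letting one boundary point determine another. Boolean clauses were used for three cubes by Cabello et al.~\cite{cab}. The new step is to write piercing as a system of threshold clauses, one family for each maximal empty rectangle of the solution, and to control the clauses with three literals.

\section{Hardness for $p\ge8$}\label{sec:hard}
The \emph{Triangle Hypothesis}~\cite{avw} states that for some $\delta>0$, no algorithm decides in $O(m^{1+\delta})$ time whether a graph with $m$ edges contains a triangle. The algorithm of Alon, Yuster and Zwick~\cite{ayz} takes about $m^{4/3}$ time even if the exponent of matrix multiplication is $2$. As far as we know, the recent refutation of the 3SUM and APSP hypotheses~\cite{av} does not affect this hypothesis. Our reduction combines two familiar devices: forcing equality by a cycle of inequalities, as in~\cite{marx}, and excluding non-edges by boxes, as in~\cite{chan10}.

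\subsection{Reduction}
Let $G$ be a simple graph with $m$ edges and no isolated vertices, and put $M=2m$. Number the vertices $1,2,\dots$. Replace each edge by two opposite arcs, and number the arcs from $1$ to $M$ so that the arcs leaving a vertex $i$ form an interval $I(i)$.

Let $K=3M$. For $j=0,1,2,3$ consider the points
\[
u_j=\bigl((2j+1)K+b_j,\ (2j+2)K+a_{j+1}\bigr),\qquad
v_j=\bigl((2j+2)K-d_{j+1},\ (2j+1)K-c_j\bigr),
\]
where the \emph{offsets} $a_j,b_j,c_j,d_j$ range over $[1,M]$. Each point ranges over a square, its \emph{home}. The homes have disjoint projections on both axes. Their $x$-order is $u_0,v_0,u_1,v_1,\dots$ and their $y$-order is $v_0,u_0,v_1,u_1,\dots$. We put the eight homes into the instance, so eight piercing points must be $u_0,\dots,v_3$ for some offsets. All our rectangles have integer coordinates, so we may assume that the offsets are integers.

\begin{lemma}\label{lem:gadget}
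Each of the following disjunctions, with any thresholds from $\{0,\dots,M+1\}$ in place of the dots, can be enforced by one rectangle. Here $1\le j\le3$ in rows 1--4, and $1\le j\le2$ in rows 5 and 6.
\begin{center}\upshape
\begin{tabular}{cll}
 & homes and their sides & disjunction\\\hline
1 & $u_{j-1}$ top, $v_{j-1}$ right & $a_j\le\cdot\ \vee\ d_j\ge\cdot$\\
2 & $u_{j-1}$ bottom, $u_j$ right & $a_j\ge\cdot\ \vee\ b_j\le\cdot$\\
3 & $u_j$ left, $v_j$ bottom & $b_j\ge\cdot\ \vee\ c_j\le\cdot$\\
4 & $v_j$ top, $v_{j-1}$ left & $c_j\ge\cdot\ \vee\ d_j\le\cdot$\\
5 & $u_j$ left, $v_j$ bottom, $u_{j+1}$ right & $b_j\ge\cdot\ \vee\ c_j\le\cdot\ \vee\ b_{j+1}\le\cdot$\\
6 & $u_j$ left, $v_j$ bottom, $v_{j+1}$ top & $b_j\ge\cdot\ \vee\ c_j\le\cdot\ \vee\ c_{j+1}\ge\cdot$\\
7 & $u_1$ left, $v_1$ bottom, $u_2$ top, $v_2$ right & $b_1\ge\cdot\ \vee\ c_1\le\cdot\ \vee\ a_3\le\cdot\ \vee\ d_3\ge\cdot$
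\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Take the bounding box of the homes in a row. By the two orders, it meets no other home, and each listed home touches the listed side. Move that side to the coordinate given by the threshold. Since the projections are disjoint, this affects no other home. The resulting rectangle contains a listed point if and only if the corresponding inequality holds.
\end{proof}

We add the following rectangles.
\begin{itemize}
\item For each $\theta\in\{1,\dots,M\}$ we use row 1 to enforce $a_j\le\theta-1\vee d_j\ge\theta$. Together these say $d_j\ge a_j$. In the same way rows 2--4 enforce $a_j\ge b_j\ge c_j\ge d_j$. Thus the four offsets have a common value $z_j$, for $j=1,2,3$.
\item For each arc $e$ with head $h$, we use rows 5 and 6 with the first two inequalities $b_j\ge e+1$ and $c_j\le e-1$. For $j=1$ we enforce that $z_1=e$ implies $z_2\in I(h)$. For $j=2$ we enforce that $z_2=e$ implies $z_3=h$.
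\item For each vertex $i$ and each maximal interval $J\subseteq\{1,\dots,M\}$ without a neighbor of $i$, we use row 7 to forbid $(z_1,z_3)\in I(i)\times J$. There are at most $\deg(i)+1$ such intervals.
\end{itemize}

\begin{lemma}\label{lem:tri}
These $O(m)$ rectangles can be pierced by eight points if and only if $G$ has a triangle.
\end{lemma}
\begin{proof}
The constraints say exactly that $z_1$ is an arc $(i,h)$, that $z_2$ is an arc $(h,z_3)$, and that $z_3$ is a neighbor of $i$. As $G$ has no loops, this means that $i,h,z_3$ form a triangle.
\end{proof}

Adding $p-8$ disjoint rectangles far away, we obtain the following theorem.

\begin{theorem}\label{thm:hard}
Let $p\ge8$. Triangle detection in a graph with $m$ edges reduces in $O(m\log m)$ time to \textsc{$p$-Piercing} for $O(m)$ rectangles. Under the Triangle Hypothesis, there is a $\delta>0$ such that \textsc{$p$-Piercing} cannot be solved in $O(n^{1+\delta})$ time.
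\end{theorem}

\section{Exact Algorithms for $p\le7$}\label{sec:alg}
Let $\RR$ be the set of input rectangles. We replace the coordinates of their sides by ranks, so that they lie in $[N]=\{1,\dots,N\}$ with $N\le2n$. It suffices to consider integer piercing points. We make no general position assumption.

\subsection{The frame}
Let $x_-=\min\rgt(\rho)$, $x_+=\max\lft(\rho)$, $y_-=\min\tp(\rho)$ and $y_+=\max\bt(\rho)$, where $\rho$ ranges over $\RR$. The four points $(x_\pm,y_\pm)$ are the \emph{corners}. If $x_-<x_+$ and $y_-<y_+$, we call $[x_-,x_+]\times[y_-,y_+]$ the \emph{frame}.

\begin{defi}
Let $4\le p\le7$. A \emph{framed tuple} consists of integer points $L,R,B,T$ on the left, right, bottom and top side of the frame and, if $p\ge5$, of three \emph{inner} points $u,v,w$ in the closed frame that occupy at most $p-4$ distinct positions. It is a \emph{solution} if it pierces $\RR$.
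\end{defi}

\begin{lemma}[cf.~\cite{sw}]\label{lem:frame}
If $p\le7$ points pierce $\RR$, then either they can be chosen to include a corner, or $p\ge4$, the frame exists, and there is a solution.
\end{lemma}
\begin{proof}
Suppose $x_-\ge x_+$. Every rectangle meets the line $x=x_-$, so we can move all points onto it. Then we raise the points below height $y_-$ to that height. The rectangle that defines $y_-$ is now pierced by $(x_-,y_-)$. The case $y_-\ge y_+$ is symmetric. Otherwise, move each point to the nearest point of the frame; it leaves no rectangle. The rectangles that define the frame force a point onto each side. If no corner is used, these four points are distinct.
\end{proof}

A framed tuple is described by at most ten variables: $y_L,y_R,x_B,x_T$ and the coordinates of the inner points.

\subsection{Systems of clauses}
A \emph{literal} is a condition $z\ge\theta$ or $z\le\theta$ on a variable $z\in[N]$, where $0\le\theta\le N+1$. Its \emph{direction} is $\ge$ or $\le$. A \emph{clause} is a disjunction of at most three literals. It is \emph{heavy} if it has three literals, and \emph{light} otherwise. The \emph{shape} of a clause is the multiset of its variables. A \emph{system} has $O(1)$ variables and $O(n)$ clauses.

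A \emph{tie} is an equation $z=F(z')$, where $F:[N]\to[N]$ is weakly monotone and given by a table. A constant function can tie $z$ to any variable. Substituting a tie turns every literal on $z$ into a literal on $z'$, and it either keeps all their directions or reverses them all. We never simplify clauses, so heavy clauses stay heavy. A variable is \emph{one-sided} if all its literals in heavy clauses have the same direction.

\begin{lemma}[Elimination]\label{lem:elim}
Suppose that all literals on $z$ in heavy clauses have direction $\ge$. In $O(n\log n)$ time we can list $O(1)$ ties $z=F(z')$ such that the system, if satisfiable, has a satisfying assignment that obeys one of them. In each tie, $F$ is constant, or $z'\ne z$ shares a light clause with a literal $z\le\theta$. The same holds with the directions exchanged.
\end{lemma}
\begin{proof}
Let $D$ be the set of values that satisfy the clauses on $z$ alone; we may assume that $D\neq\emptyset$. Fix another variable $z'$ and a direction, and consider the light clauses $z\le\theta\vee\lambda$ in which $\lambda$ is a literal on $z'$ with that direction. If there are any, let $U(z')$ be the smallest $\theta$ among those whose $\lambda$ is false, or $N$ if none is false. Let $F(z')$ be the largest element of $D$ that is at most $U(z')$, or $1$ if there is none. Both functions are monotone, and a sweep computes them. We list these ties and the constant $\max D$.

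In a satisfying assignment, replace $z$ by the smallest of the listed values. This value lies in $D$, respects every bound $U(z')$, and is at least the old value. All remaining clauses contain $z$ only with direction $\ge$, so they stay true.
\end{proof}

To \emph{eliminate} a one-sided variable means to branch over these ties and substitute. We do this until the next lemma applies. Its proof uses the standard fact that a sweep with a segment tree finds a grid point of maximum total weight among $O(n)$ weighted rectangles in $O(n\log n)$ time.

\begin{lemma}\label{lem:solve}
A system with two distinguished variables $a,b$ can be solved in $O(n\log n)$ time in each of the following cases.
\begin{itemize}
\item[\upshape(A)] No clause contains two different variables outside $\{a,b\}$. Every heavy clause that contains a variable $e\notin\{a,b\}$ has shape $(a,b,e)$ or $(a,a,e)$.
\item[\upshape(B)] There is one further variable $e$, and every heavy clause that contains $e$ has shape $(a,e,e)$.
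\end{itemize}
In particular, this covers every system with at most two variables.
\end{lemma}
\begin{proof}
We search for $(a,b)$ in the grid $[N]^2$. A clause on $a$ and $b$ alone excludes one rectangle of this grid.

(B) A clause that contains $e$ and another variable bounds $a$ or $b$ from one side whenever $e$ lies in a certain interval. So each value of $e$ allows a possibly empty rectangle of pairs $(a,b)$, and one sweep finds these $N$ rectangles. Give them weight $1$, give the excluded rectangles weight $-(N+1)$, and look for a point of positive weight.

(A) For fixed $(a,b)$ the other variables are independent. It therefore suffices to show, for one such variable $e$, that the pairs $(a,b)$ admitting no value of $e$ form a union of $O(n)$ rectangles that we can compute in $O(n\log n)$ time.

Discard the values of $e$ that violate a clause on $e$ alone, and renumber the others as $1,\dots,N'$. Every other clause with $e$ gives a lower or an upper bound on $e$, which is \emph{active} where the remaining literals are false. This region is a quadrant (possibly a halfplane) or a vertical slab. Add the bounds $1\le e$ and $e\le N'$, active everywhere. A pair $(a,b)$ admits no value exactly when there is a \emph{conflict}, that is, an active lower bound exceeds an active upper bound.

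Split the lower bounds into five groups: the slabs, and the quadrants of each orientation. Do the same with the upper bounds. The area where a group has an active bound can be cut into $O(n)$ disjoint rectangular \emph{cells}, on each of which its strongest active bound is constant. For slabs, the cells are columns of the grid. For quadrants, insert them from the strongest bound to the weakest and maintain the staircase of their union. If an insertion removes $j$ corners of the staircase, the newly covered area consists of at most $j+1$ rectangles.

Now consider one lower and one upper group. If both consist of slabs, compare them column by column. Otherwise one consists of quadrants, say of the form $\{a\ge\alpha,\ b\ge\beta\}$. Let $C=[a_1,a_2]\times[b_1,b_2]$ be a cell of the other group. The conflicts in $C$ are the points covered by quadrants whose bound conflicts with that of $C$. Such a quadrant, if it meets $C$, has $\alpha<a_1$, or $\beta<b_1$, or its apex in $C$. Those with $\alpha<a_1$ together cover a single rectangle of $C$, given by their smallest $\beta$. Likewise, those with $\beta<b_1$ cover a single rectangle. We clip the quadrants with apex in $C$ one by one. Each apex lies in at most one cell, so we get $O(n)$ rectangles in total. The minima are offline dominance queries in two dimensions, and the apices are located by a sweep. Both take $O(n\log n)$ time.

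Once $(a,b)$ is found, the other variables are recovered by a scan of the clauses.
\end{proof}

We use one more piece of bookkeeping. A \emph{slot} is an original variable together with a direction in which it occurs in heavy clauses. After substitutions, each slot is \emph{held} by one current variable, and all its literals still have a common direction. Thus a variable that holds at most one slot is one-sided.

\subsection{From piercing to clauses}\label{sec:gaps}
The \emph{type} of a framed tuple records the outcome ($<$, $=$ or $>$) of comparing the $x$-coordinates, and the $y$-coordinates, of every two of its points. There are $O(1)$ types. A type can be enforced by $O(N)$ light clauses, none of which mixes the two axes. For instance, $z\le z'$ holds if and only if $z\le\theta-1\vee z'\ge\theta$ for all $\theta\in[N]$.

A \emph{gap} is a maximal open rectangle, possibly unbounded, that contains no point of the tuple. By maximality, every side that is not at infinity has a point of the tuple in its relative interior, a \emph{witness}. Different sides have different witnesses. A side is \emph{free} if its line meets the interior of the frame. The gaps, their witnesses and their free sides are determined by the type.

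A rectangle $\rho$ is missed if and only if it lies inside a gap. The statement that $\rho$ is not inside a given gap is a disjunction with one term per finite side. For example, a left side with witness $q$ gives $x_q\ge\lft(\rho)$. Terms of sides that are not free are constant, and we evaluate them. What remains is one literal per free side, with direction $\ge$ for a left or bottom side and $\le$ for a right or top side. We write each literal with the coordinate of a witness, unless stated otherwise.

\begin{lemma}\label{lem:gap}
A gap has at most three free sides. If its top, right and bottom sides are free, then the witness $q$ of the right side is an inner point. The witnesses of the top and bottom sides are strictly to the upper left and strictly to the lower left of $q$. One of these two is an inner point, and the other is an inner point or $L$. The other three orientations are symmetric.
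\end{lemma}
\begin{proof}
The points $B$ and $T$ cannot witness a free horizontal side. If $L$ witnesses a horizontal side, the gap extends beyond the line $x=x_-$, so its left side is at infinity. Symmetric statements hold for the other points. Hence four free sides would need four inner witnesses. With the three stated sides free, only $L$ and the inner points can witness them, and $L$ cannot witness the right side. The positions follow because witnesses lie in the relative interiors of the sides.
\end{proof}

Thus each type $\tau$ gives a system $\Sigma_\tau$ whose satisfying assignments are exactly the solutions of type $\tau$. Call the bounding box of the inner points the \emph{inner box}. By Lemma~\ref{lem:gap}, heavy clauses occur only if there are inner points and the inner box has positive width and height.

\subsection{Normal solutions}
All statements in this subsection have symmetric versions, obtained by reflections and by exchanging the axes. Given a solution, we say that a height $\eta\in[y_-,y_+]$ is \emph{blocked} by $\rho\in\RR$ if $\bt(\rho)=\eta$ and $\rho$ contains no point of the solution higher than $\eta$. If lowering some points from height $\eta$ to $\eta-1$ leaves a rectangle unpierced, then that rectangle blocks $\eta$ and contains one of these points before the move.

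\begin{lemma}\label{lem:block}
In $O(n\log n)$ time we can compute a family $\FF$ of $O(1)$ monotone functions such that the following holds for every solution and every height $\eta$ blocked by a rectangle $\rho$.
\begin{itemize}
\item[\upshape(a)] If no inner point is higher than $\eta$, then $\eta=F(z)$ for some $F\in\FF$, where $z$ is $x_T$, or $z$ is one of $y_L,y_R$ and $z>\eta$.
\item[\upshape(b)] If $\rho$ contains $L$ and the inner points higher than $\eta$ occupy a single position $w$, then $\eta=F(z)$ for some $F\in\FF$ and some $z\in\{x_T,y_R,x_w,y_w\}$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{test} for rectangles consists of some of the fixed conditions $\lft>x_-$, $\rgt<x_+$, $\tp<y_+$, and at most one of the conditions $\tp<z$, $\lft>z$, $\rgt<z$. Let $F(z)$ be the largest bottom coordinate of a rectangle that passes the test, or $1$ if none does. This function is monotone. We put these functions into $\FF$.

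Suppose that $\rho$ passes a test, and that the test guarantees that a rectangle avoids all points higher than $\eta$. Then $F(z)=\eta$, because a passing rectangle with a higher bottom side would be unpierced. It remains to find such a test.

Take all fixed conditions that $\rho$ satisfies. Every point higher than $\eta$ lies above $\rho$ or beside it, and $B$ is not such a point. By the definition of the frame, $L$ is not to the right of $\rho$ and $R$ is not to its left. So the fixed conditions take care of $L$ and $R$ when they lie beside $\rho$, and of $T$ when it lies above $\rho$.

(a) If $L$ or $R$ lies above $\rho$, let $z$ be the height of the lowest of them that does, and add $\tp<z$. This also takes care of $T$. Otherwise only $T$ can remain, and we add $\lft>x_T$ or $\rgt<x_T$ if needed.

(b) No point is to the left of $\rho$. If $w$ is above $\rho$, let $z$ be the height of the lowest of $w,R$ that lies above $\rho$, and add $\tp<z$. This also takes care of $T$. Otherwise $w$ is to the right of $\rho$. Let $z$ be the $x$-coordinate of the leftmost of $w,T$ that lies to the right of $\rho$, and add $\rgt<z$. This also takes care of $R$.
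\end{proof}

We add to $\FF$ the functions for the symmetric versions, the identity, and the constants $x_\pm,y_\pm$. We write $z\to z'$ if $z=F(z')$ for a composition $F$ of at most ten members of $\FF$. There are $O(1)$ such compositions.

\begin{defi}
Let $s$ and $t$ be the medians of the three $x$-coordinates and of the three $y$-coordinates of the inner points. A solution is \emph{normal} if it minimizes the perimeter of the inner box and, subject to this, minimizes $|y_L-t|+|y_R-t|+|x_B-s|+|x_T-s|$.
\end{defi}

We compare points coordinatewise, so $u\le v$ means $x_u\le x_v$ and $y_u\le y_v$.

\begin{lemma}\label{lem:normal}
Consider a normal solution whose inner box has positive width and height.
\begin{itemize}
\item[\upshape(i)] If $\eta$ is the height of the top side of the inner box, then $\eta\to x_T$. If $q\in\{L,R\}$ and $y_q>\eta$, then $y_q\to x_T$.
\item[\upshape(ii)] If $u\le v\le w$ and $y_L>y_v$, then $y_L\to x_T$ or $y_L\to y_R$.
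\end{itemize}
\end{lemma}
\begin{proof}
(i) Lowering all inner points at height $\eta$ by one reduces the perimeter. Lowering a point $q\in\{L,R\}$ with $y_q>\eta\ge t$ reduces the second sum. Hence all these heights are blocked. Apply Lemma~\ref{lem:block}(a) to them in decreasing order, and compose the functions.

(ii) If $y_L\ge y_w$, use (i). Otherwise lowering $L$ reduces the second sum, and $w$ is the only inner point higher than $L$. So Lemma~\ref{lem:block}(b) applies. By (i) and its symmetric version, $y_w\to x_T$ and $x_w\to y_R$.
\end{proof}

Suppose that the inner box has positive width and height. It has four sides and there are three inner points, so one of them is a vertex of the box. After a reflection, this is the lower left vertex; call it $u$. We can then name the other two points so that the inner points form either
\[
\text{a \emph{chain}: } u\le v\le w,\qquad\text{or a \emph{fork}: } u\le v,\ u\le w,\ x_v<x_w,\ y_w<y_v .
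\]

In both cases we impose on $\Sigma_\tau$ some of the ties given by Lemma~\ref{lem:normal}, at most one for each variable, and branch over the $O(1)$ choices. We drop one tie from each directed cycle and substitute the others. Each connected component of the graph of ties, called a \emph{class}, then becomes one variable. We denote the classes of $y_L,y_R,x_B,x_T$ by $L,R,B,T$; some of them may be equal. To \emph{settle} a type $\tau$ means to find a solution of type $\tau$, or to conclude that no normal solution has this type.

\subsection{Three inner points in a chain}
\begin{lemma}\label{lem:chain}
A type whose inner points form a chain can be settled in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Here $s=x_v$ and $t=y_w$ play different roles from the fork below, so we fix the notation: $s=x_v$ and $t=y_v$. We claim that every heavy clause can be written in one of the following forms, and that a form occurs only under the stated condition. Superscripts show directions.
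\begin{center}
\begin{tabular}{c|ll|ll}
point & first condition & first form & second condition & second form\\\hline
$L$ & $y_L>y_v$ & $(y_L;\ y_u^\ge,x_v^\le)$ & $y_L>y_w$ & $(y_L;\ y_v^\ge,x_w^\le)$\\
$B$ & $x_B>x_v$ & $(x_B;\ x_u^\ge,y_v^\le)$ & $x_B>x_w$ & $(x_B;\ x_v^\ge,y_w^\le)$\\
$R$ & $y_R<y_v$ & $(y_R;\ y_w^\le,x_v^\ge)$ & $y_R<y_u$ & $(y_R;\ y_v^\le,x_u^\ge)$\\
$T$ & $x_T<x_v$ & $(x_T;\ x_w^\le,y_v^\ge)$ & $x_T<x_u$ & $(x_T;\ x_v^\le,y_u^\ge)$
\end{tabular}
\end{center}
Consider the situation of Lemma~\ref{lem:gap}. No inner point is strictly to the upper left of $q$, so $L$ witnesses the top side. The bottom and right witnesses are then $u,v$, or $v,w$, or $u,w$. The first two cases give the first row. In the third case $v$ is not in the gap, so $x_v=x_w$ or $y_v=y_u$, and we rewrite the clause in the first or the second form accordingly. The other rows follow by exchanging the axes and by a half-turn.

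Call $L$ and $T$ \emph{partners}, and likewise $B$ and $R$. The two inner slots in the second form of a point are those in the first form of its partner. Call a point \emph{engaged} if its first condition holds; the second condition implies the first. By Lemma~\ref{lem:normal} we may impose the ties
\[
x_u\to y_L,\qquad y_u\to x_B,\qquad x_w\to y_R,\qquad y_w\to x_T,
\]
and one tie for each engaged point. An engaged $L$ or $B$ is tied to $R$ or $T$, and an engaged $R$ or $T$ is tied to $L$ or $B$. If the second condition holds, we tie the point to its partner. The remaining variables are $s$, $t$ and the classes $L,B,R,T$. Every heavy clause has one of the shapes
\[
(L,B,s),\quad(L,B,t),\quad(R,T,s),\quad(R,T,t).
\]

\emph{At most two of the classes $L,B,R,T$ are distinct.} Every tie between these joins $\{L,B\}$ to $\{R,T\}$. Hence $L=B$ and $R=T$ hold together only if all four are equal. So we can name the classes $a,b$ (with a dummy $b$ if there is only one) such that each of the pairs $(L,B)$ and $(R,T)$ is $(a,b)$ or $(a,a)$, up to order. No light clause contains both $s$ and $t$, because $v$ witnesses at most one side of a gap. Lemma~\ref{lem:solve}(A) applies.

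\emph{Exactly three are distinct.} One class $c$ contains two of the four points, and only these two can be engaged. A second form occurs only if they are partners. So every heavy clause consists of a literal on $c$ and one of two fixed pairs of inner slots. As long as there are more than two variables and some variable other than $c$ holds at most one slot, eliminate it. If more than two variables remain, they are $c$ and two variables $e,f$ that hold two of the four inner slots each. Either all heavy clauses have shape $(c,f,e)$, or they have shapes $(c,e,e)$ and $(c,f,f)$. Lemma~\ref{lem:solve}(A) or (B) applies with $a=c$ and $b=f$.

\emph{All four are distinct.} No point is engaged, so there is no heavy clause. We eliminate variables until two remain.
\end{proof}

\subsection{Three inner points in a fork}
\begin{lemma}\label{lem:fork}
A type whose inner points form a fork can be settled in $O(n\log n)$ time.
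\end{lemma}
\begin{proof}
Now the medians are $s=x_v$ and $t=y_w$. We list the heavy clauses by the middle one of their three free sides, using Lemma~\ref{lem:gap}.

Let the middle side be the right side. If its witness is $w$, the bottom witness is $u$ or $L$, and the top witness is $v$ or $L$. If its witness is $v$, they are $u$ and $L$. Its witness cannot be $u$.

Let the middle side be the left side. If its witness is $v$, the bottom and top witnesses are $w$ and $R$. If its witness is $u$, the bottom witness is $R$. The top witness is then $w$, since a gap with top witness $v$ would contain $w$. The witness of the left side cannot be $w$.

Exchanging the axes and the names $v,w$ gives the other two cases. Altogether we have the six \emph{ordinary} forms
\[
(y_u,y_v^\le,x_w^\le),\ (y_L,y_v^\le,x_w^\le),\ (y_u,y_L,x_w^\le),\
(x_u,x_w^\le,y_v^\le),\ (x_B,x_w^\le,y_v^\le),\ (x_u,x_B,y_v^\le),
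\]
and six forms that need a condition. Each condition also gives a tie, by Lemma~\ref{lem:normal}(i).
\begin{center}
\begin{tabular}{c|lll|lll}
case & condition & form & tie & condition & form & tie\\\hline
NW & $y_L>y_v$ & $(y_u,y_L,s^\le)$ & $y_L\to x_T$ & $x_T<x_u$ & $(y_u,x_T,s^\le)$ & $x_T\to y_L$\\
SE & $x_B>x_w$ & $(x_u,x_B,t^\le)$ & $x_B\to y_R$ & $y_R<y_u$ & $(x_u,y_R,t^\le)$ & $y_R\to x_B$\\
NE & $y_R>y_v$ & $(y_R,s^\ge,t^\ge)$ & $y_R\to x_T$ & $x_T>x_w$ & $(x_T,s^\ge,t^\ge)$ & $x_T\to y_R$
\end{tabular}
\end{center}
We say that NW, SE or NE holds if at least one condition in its row does. We impose the ties whose conditions hold, together with
\[
x_u\to y_L,\qquad y_u\to x_B,\qquad x_w\to y_R,\qquad y_v\to x_T .
\]
The two conditions on $x_T$ exclude each other, as do those on $y_R$, so no variable gets two ties. The shape of an ordinary clause now consists of three of the four letters $L,B,R,T$. Moreover,
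\begin{itemize}
\item NW gives $L=T$ and adds the shape $(L,B,s)$;
\item SE gives $B=R$ and adds the shape $(L,B,t)$;
\item NE gives $R=T$ and adds the shape $(R,s,t)$.
\end{itemize}

\emph{NE does not hold.} Then $L\ne B$. At most two slots are held by variables other than $L$ and $B$. The first is $s^\le$ if NW holds, and $y_v^\le$ otherwise. The second is $t^\le$ if SE holds, and $x_w^\le$ otherwise. Eliminate variables other than $L,B$ as long as one of them holds at most one slot. Either only $L$ and $B$ remain, or there is one further variable $f$ that holds both slots. In the latter case we apply Lemma~\ref{lem:solve}(A) as follows. The case where only SE holds is symmetric to the second row.
\begin{center}
\begin{tabular}{l|l|l}
 & possible heavy shapes & $a,b,e$\\\hline
NW and SE & $(L,L,B),\ (L,B,B),\ (L,B,f)$ & $L,B,f$\\
only NW & $(L,L,B),\ (L,L,f),\ (L,B,f)$ & $L,B,f$\\
neither & $(f,f,L),\ (f,f,B),\ (f,L,B)$ & $f,L,B$
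\end{tabular}
\end{center}

\emph{NE holds.} Write $c$ for the class $R=T$. There are three subcases, up to symmetry.

If NW and SE both hold, the variables are $c,s,t$. The heavy clauses with $t$ have shape $(c,c,t)$ or $(c,s,t)$. Lemma~\ref{lem:solve}(A) applies with $a=c$, $b=s$.

If NW holds and SE does not, the variables are $c,B,s,t$, and $t$ is one-sided. We eliminate $t$. Whichever variable replaces it, the heavy clauses with $B$ have shape $(c,c,B)$ or $(c,s,B)$. Lemma~\ref{lem:solve}(A) applies with $a=c$, $b=s$.

If neither holds, the variables are $c,L,B,s,t$, and both $s$ and $t$ occur in heavy clauses only with direction $\ge$. No light clause contains both $t$ and a literal $s\le\theta$. Indeed, such a clause would come from a gap whose right side is witnessed by $v$ and which also has $w$ as a witness, but $x_w>x_v$. Hence eliminating $s$ ties it to $c$, $L$ or $B$; we attach constants to $c$. Then $t$ is still one-sided, and we eliminate it too. The heavy shapes are now $(c,c,L)$, $(c,c,B)$, $(c,L,B)$, and one shape $(c,z,z')$ with $z,z'\in\{c,L,B\}$. One of $L,B$ occurs at most once in this last shape. Call it $e$, and call the other one $b$. Lemma~\ref{lem:solve}(A) applies with $a=c$.
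\end{proof}

\subsection{The algorithm}
We first try each of the four corners: we remove the rectangles that it pierces and solve the rest recursively with $p-1$ points. If this fails, then by Lemma~\ref{lem:frame} it remains to look for a solution, and for $p\ge5$ we may assume that it is normal. We go through all reflections and all types. If there are no inner points, or if the inner box has zero width or height, then $\Sigma_\tau$ has no heavy clause. We then eliminate all but two variables and use Lemma~\ref{lem:solve}. Otherwise we use Lemma~\ref{lem:chain} or Lemma~\ref{lem:fork}.

Substitution keeps all clauses, so every assignment found is a piercing set of at most $p$ points. If a normal solution exists, some branch succeeds. There are $O(1)$ branches, each of which takes $O(n\log n)$ time and $O(n)$ space. We arrive at our main theorem.

\begin{theorem}\label{thm:main}
For $p\le7$, the \textsc{$p$-Piercing} problem for $n$ axis-parallel rectangles in the plane can be solved in $O(n\log n)$ time and $O(n)$ space.
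\end{theorem}

For $4\le p\le7$ the time matches the lower bound of Sharir and Welzl~\cite{sw}, which extends from $p=4$ by adding distant rectangles.

\begin{cor}\label{cor:center}
The planar rectilinear $p$-center problem can be solved in $O(n\log^2n)$ time for $p\le7$. For $p\ge8$, \textsc{$p$-Piercing} can be solved in $O(n^{p-7}\log n)$ time.
\end{cor}
\begin{proof}
The optimal side length is a difference of two $x$-coordinates or of two $y$-coordinates. These differences form two sorted matrices, in which an element of given rank can be selected in $O(n)$ time~\cite{fj}. A binary search thus makes $O(\log n)$ calls to Theorem~\ref{thm:main}. For $p\ge8$, one piercing point can be placed on the line $x=x_-$. We try its $N$ positions and recurse.
\end{proof}

\section{Outliers and Higher Dimensions}\label{sec:ext}
\subsection{Six points with $k$ outliers}
For $p\le6$, ties alone reduce the number of variables to two. This allows us to count missed rectangles directly.

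\begin{lemma}\label{lem:two}
Let $4\le p\le6$. If there is a solution, then there is one whose variables are joined by ties $z\to z'$, at most one leaving each variable, into at most two classes.
\end{lemma}
\begin{proof}
Call $y_L,y_R,x_B,x_T$ the boundary variables. It suffices to tie every inner coordinate to a boundary variable, and at least three boundary variables to \emph{other} boundary variables. Indeed, every class then contains two boundary variables, with at most one exception, so there are at most two classes.

For $p=4$, minimize $y_L+y_R+x_B+x_T$. Then $y_L$ equals $y_-$ or is blocked, so $y_L\to x_T$ or $y_L\to y_R$ by Lemma~\ref{lem:block}(a). The other three variables are symmetric.

For $p=5,6$ we keep only two inner points $u,v$, with $u=v$ if $p=5$. After a reflection, $u\le v$. Among such solutions we minimize the perimeter of the inner box, then maximize $x_u+y_u$, and then minimize $|y_L-y_u|+|x_B-x_u|+|y_R-y_v|+|x_T-x_v|$.

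Unless $y_u=y_+$, raising the inner points at height $y_u$ would improve this objective. So would moving $L$ or $R$ towards the interval $[y_u,y_v]$ from outside, and so would lowering $v$ if $y_v>y_u$. As in Lemma~\ref{lem:normal}(i), we get $y_u\to x_B$, and $y_v\to x_T$ if $y_v>y_u$. We also get that $y_L$ and $y_R$ are tied to $x_B$ or $x_T$ unless they lie strictly between $y_u$ and $y_v$. The same holds with the axes exchanged. In particular $x_u\to y_L$, and $x_v\to y_R$ if $x_v>x_u$. If $y_v=y_u$ or $x_v=x_u$, that coordinate of $v$ is tied in the same way as the one of $u$.

If $y_u<y_R<y_v$, then $R$ cannot be raised. By the half-turn version of Lemma~\ref{lem:block}(b), $y_R$ is tied to one of $x_B,y_L,x_u,y_u$, and hence to $x_B$ or $y_L$. If $y_u<y_L<y_v$, then $L$ cannot be lowered, so $y_L$ is tied to one of $x_T,y_R,x_v,y_v$. Hence it is tied to $x_T$ or $y_R$, unless $x_u=x_v$.

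The variables $x_T$ and $x_B$ are symmetric. So $y_L$ can fail to be tied to another boundary variable only if $x_u=x_v$ and $y_u<y_v$, and $x_B$ can fail only if $y_u=y_v$ and $x_u<x_v$. These two situations exclude each other.
\end{proof}

\begin{theorem}
For $p\le6$, the \textsc{$(p,k)$-Piercing} problem can be solved in $(k+1)^{O(1)}n\log n$ time, and the planar rectilinear $p$-center problem with $k$ outliers in $(k+1)^{O(1)}n\log^2n$ time.
\end{theorem}
\begin{proof}
Assume $k<n$, and let $\RR'$ be a set of at least $n-k$ rectangles that can be pierced by $p$ points. Each of the values $x_\pm,y_\pm$ of $\RR'$ is among the $k+1$ most extreme candidates in $\RR$, so we try all $(k+1)^4$ choices. We apply Lemma~\ref{lem:frame} to $\RR'$ and handle corners by recursion.

Otherwise Lemma~\ref{lem:two} applies to $\RR'$, but we do not know its family $\FF$. For each test in the proof of Lemma~\ref{lem:block} and each $j\le k+1$, let $F_j(z)$ be the $j$th largest bottom coordinate among the rectangles of $\RR$ that pass, or $1$ if there are fewer than $j$. This function is monotone. In that proof, the passing rectangles with bottom above $\eta$ are unpierced, so there are at most $k$ of them. Hence $\eta=F_j(z)$ for some $j$, and we can use these functions instead.

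There are $(k+1)^{O(1)}$ choices for the ties. After dropping one tie from each cycle, each choice makes every coordinate a monotone function of one of two parameters $a,b$. The pairs $(a,b)$ for which a given point lies in a given rectangle $\rho$ form a rectangle. So the pairs for which $\rho$ is pierced form a union of $O(1)$ disjoint rectangles. One sweep finds the pair that pierces the most members of $\RR$. The bound for the $p$-center problem follows as in Corollary~\ref{cor:center}.
\end{proof}

\subsection{Four points in three and four dimensions}
For boxes in $\mathbb R^d$, we define $x_-$ and $x_+$ on every axis. An axis with $x_-\ge x_+$ can be dropped. On the remaining axes these values define the frame. As before, we may assume that all piercing points lie in the frame and that each facet contains one. Types, gaps, witnesses and free facets are defined as in Section~\ref{sec:gaps}. The variables are the coordinates that the type does not fix to $x_-$ or $x_+$.

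\begin{theorem}
For $n$ axis-parallel boxes in $\mathbb R^d$, \textsc{$3$-Piercing} can be solved in $O(n\log n)$ time for every fixed $d$, and \textsc{$4$-Piercing} can be solved in $O(n\log n)$ time for $d\le4$.
\end{theorem}
\begin{proof}
Behind each free facet of a gap lies a parallel facet of the frame. The points on that facet of the frame are outside the closure of the gap, so they are not witnesses. Hence a gap has at most $p-1$ free facets. For $p=3$ all clauses are light, and Lemmas~\ref{lem:elim} and~\ref{lem:solve} suffice.

Let $p=4$. We try each vertex of the frame as a piercing point and solve the rest with three points. It remains to treat types with no point at a vertex. If a gap has three free facets, three points are their witnesses. The fourth point $q$ is then the only point on each of the three facets of the frame behind them. Since $q$ is not a vertex, this requires $d=4$, and $q$ lies on exactly three facets. The frame has eight facets, so there are at most two such points $q$.

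For a given $q$, the directions of the three free facets are fixed. Each of them passes through the extreme one of the other three points in its direction. So the heavy clauses use at most two fixed triples of slots. We eliminate variables holding at most one slot while more than two variables remain. If more than two are left at the end, there are exactly three, each holding two slots. The two triples then both have shape $(a,b,e)$, or they have shapes $(a,e,e)$ and $(a,b,b)$. Lemma~\ref{lem:solve} applies in both cases.
\end{proof}

As in Corollary~\ref{cor:center}, the rectilinear $4$-center problem in $\mathbb R^3$ and $\mathbb R^4$ takes $O(n\log^2n)$ time.

\section{Concluding remarks}
Under the Triangle Hypothesis, Theorems~\ref{thm:hard} and~\ref{thm:main} show that seven is the largest number of points for which rectangles in the plane can be pierced in near-linear time. Informally, a framed tuple has $2p-4$ variable coordinates, and our reduction spends four of them on each of the three numbers that describe a triangle. Eight points are the fewest that supply twelve. The constant factors in our algorithms are large, as we enumerate all types, and we have not tried to reduce them.

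The reduction uses rectangles of many different shapes. It does not show that the $8$-center problem is hard, and for congruent squares near-linear time may extend beyond $p=7$. The exact complexity of \textsc{$8$-Piercing} is also open; our upper bound is $O(n\log n)$ times a factor $n$.

With outliers we reach only $p=6$. Lemma~\ref{lem:elim} may move a variable across many forbidden values, and this can change which rectangles are missed. We do not know whether \textsc{$(7,k)$-Piercing} takes near-linear time for fixed $k\ge1$. Finally, it would be interesting to find the corresponding threshold for the disjoint boxes of Ahn et al.~\cite{ahn}.

\begin{thebibliography}{99}\small
\bibitem{avw} A.~Abboud and V.~Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. In \emph{Proc. FOCS}, 2014.
\bibitem{aph} P.~K. Agarwal and J.~M. Phillips. An efficient algorithm for 2D Euclidean 2-center with outliers. In \emph{Proc. ESA}, 2008. arXiv:0806.4326.
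\bibitem{apr} P.~K. Agarwal and C.~M. Procopiuc. Exact and approximation algorithms for clustering. \emph{Algorithmica}, 33, 2002.
\bibitem{ahn} H.-K. Ahn, S.~W. Bae, E.~D. Demaine, M.~L. Demaine, S.-S. Kim, M.~Korman, I.~Reinbacher, and W.~Son. Covering points by disjoint boxes with outliers. \emph{Comput. Geom.}, 44(3):178--190, 2011. arXiv:0910.1643.
\bibitem{av} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{ayz} N.~Alon, R.~Yuster, and U.~Zwick. Finding and counting given length cycles. \emph{Algorithmica}, 17, 1997.
\bibitem{ak} E.~Assa and M.~J. Katz. 3-piercing of $d$-dimensional boxes and homothetic triangles. \emph{Int. J. Comput. Geom. Appl.}, 9:249--259, 1999.
\bibitem{blank} L.~Blank, K.~Bringmann, P.~Chalermsook, Karthik C.~S., B.~Kolbe, H.~Le, and G.~van Wordragen. Fine-grained complexity of continuous Euclidean $k$-center. arXiv:2603.28265, 2026.
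\bibitem{cab} S.~Cabello, P.~Giannopoulos, C.~Knauer, D.~Marx, and G.~Rote. Geometric clustering: fixed-parameter tractability and lower bounds with respect to the dimension. \emph{ACM Trans. Algorithms}, 7(4):43, 2011.
\bibitem{chan99} T.~M. Chan. Geometric applications of a randomized optimization technique. \emph{Discrete Comput. Geom.}, 22, 1999.
\bibitem{chan10} T.~M. Chan. A (slightly) faster algorithm for Klee's measure problem. \emph{Comput. Geom.}, 43, 2010.
\bibitem{chy} T.~M. Chan, Q.~He, and Y.~Yu. On the fine-grained complexity of small-size geometric set cover and discrete $k$-center for small $k$. In \emph{Proc. ICALP}, 2023. arXiv:2305.01892.
\bibitem{fj} G.~N. Frederickson and D.~B. Johnson. Generalized selection and ranking: sorted matrices. \emph{SIAM J. Comput.}, 13, 1984.
\bibitem{marx} D.~Marx. Efficient approximation schemes for geometric problems? In \emph{Proc. ESA}, pages 448--459, 2005.
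\bibitem{ms} N.~Megiddo and K.~J. Supowit. On the complexity of some common geometric location problems. \emph{SIAM J. Comput.}, 13, 1984.
\bibitem{nus} D.~Nussbaum. Rectilinear $p$-piercing problems. In \emph{Proc. ISSAC}, 1997.
\bibitem{seg} M.~Segal. On piercing sets of axis-parallel rectangles and rings. In \emph{Proc. ESA}, LNCS 1284, 1997.
\bibitem{sw} M.~Sharir and E.~Welzl. Rectilinear and polygonal $p$-piercing and $p$-center problems. In \emph{Proc. SoCG}, 1996.
\end{thebibliography}
\end{document}
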